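\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal functions of hypersurfaces with $h<2$]{A short proof of the maximal estimate for hypersurfaces in $\RR^3$ with height $h<2$ and vanishing principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buschenhenke, Dendrinos, Ikromov and M\"uller studied the maximal operator over the isotropic dilates of a smooth hypersurface in $\RR^3$ near a point where both principal curvatures vanish and the height $h$ is less than two. They proved that it is bounded on $L^p$ for $p>h$. We give a short, self-contained proof of this theorem, which needs no transversality assumption. The surface is cut into pieces, and each piece is estimated in terms of its area and the decay of its Fourier transform alone. This replaces the multi-parameter frequency decompositions and the analysis of kernels near Airy cones in the original proof.
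\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Given a smooth hypersurface $S\subset\RR^3$ with surface measure $d\sigma$ and a density $0\le\rho\in C_0^\infty(S)$, we study the maximal operator
$$
\M f(z):=\sup_{t>0}\Big|\int_S f(z-tw)\rho(w)\,d\sigma(w)\Big|,\qquad z\in\RR^3.
$$
The subject began with the theorems of Stein \cite{St76} on spheres and of Bourgain \cite{Bo} on circles. If the Gaussian curvature of $S$ does not vanish, then $\M$ is bounded on $L^p$ for $p>3/2$ (see Greenleaf \cite{Gr}).

Fix $x^0\in S$. The norm of $\M$ is unaffected by linear changes of coordinates in $\RR^3$, so we may suppose that near $x^0$
$$
S=\{x^0+(x,\phi(x)):x\in\Omega\},\qquad \phi(0)=0,\quad\nabla\phi(0)=0,
$$
where $\Omega\subset\RR^2$ is a small disc about the origin on which $|\nabla\phi|\le1/2$. The {\it height} $h=h(x^0,S)$ is Varchenko's height of $\phi$; its definition is recalled in Section~\ref{normal}. Ikromov, Kempe and M\"uller \cite{IKM} proved that $\M$ is bounded for $p>\max\{2,h\}$ when $\rho$ is supported near $x^0$. The purpose of this article is to give a simple proof of the following result on the case $h<2$, which is the main theorem of Buschenhenke, Dendrinos, Ikromov and M\"uller \cite[Theorem 1.2]{BDIM}.

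\begin{thm}\label{main}
Let $x^0$ be a point of a smooth hypersurface $S\subset\RR^3$. Suppose that both principal curvatures are zero at $x^0$ and that $h(x^0,S)<2$. Then $x^0$ has a neighborhood $U\subset S$ such that $\M$ is bounded on $L^p(\RR^3)$ for all $p>h(x^0,S)$ and all non-negative $\rho\in C_0^\infty(U)$.
\end{thm}

In \cite{BDIM} the surface is also assumed to be transversal, which means that no affine tangent plane contains the origin. Under that assumption the range of $p$ is optimal if $\rho(x^0)\ne0$ \cite[Theorem 1.3]{BDIM}. We shall not use transversality. That it is likewise not needed for the estimates of \cite{IKM} is pointed out in \cite{BLMW}. Later work has dealt with points where exactly one principal curvature vanishes \cite{BIM}, and with homogeneous and mixed homogeneous graphs \cite{LW}, \cite{BLMW}. We know of no earlier proof of Theorem~\ref{main} other than that of \cite{BDIM}.

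\medskip
Under the hypotheses of the theorem, $\phi$ has a singularity of type $D$ or $E$ in Arnol'd's classification \cite{AGV}. Most of \cite{BDIM} is devoted to two situations. For type $D$ without linear adapted coordinates, all three frequency variables are decomposed dyadically, which leads to eleven cases. For type $D_4^+$, the frequencies are decomposed according to their distance from an Airy cone, and the resulting kernels are analyzed pointwise.

We use one principle throughout (Proposition~\ref{massdecay}). If a piece of $S$ has mass $m$, and its Fourier transform is $O(m(1+|\xi|/T)^{-\ga})$, then its maximal operator has norm $O(mT^{1/p})$ for $1+1/(2\ga)<p<2$. {\it The shape of the piece does not matter.} We may therefore use thin curved strips, and make non-linear changes of variables, since these act only on an oscillatory integral and never on the operator. Each of the two difficult situations then comes down to stationary phase in one variable followed by van der Corput's lemma in the other.

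Much of the material is not new. For $m=T=1$, Proposition~\ref{massdecay} is a theorem of Rubio de Francia \cite{RdF}, and our proof follows the usual scheme for that result. A version for translated graphs, with the factor $T^{1/p}$, is Proposition 4.1 of \cite{BDIM}, and the comparison with tubes through the origin occurs in Proposition 4.2 there. Convex surfaces were treated for $p<2$ by decomposition arguments in \cite{NSW} and \cite{ISS}. Our Sections~\ref{normal} and~\ref{typeE} reprove what we need from Sections 3 and 5 of \cite{BDIM}. The bi-dyadic decomposition in Section~\ref{typeD} goes back to Phong and Stein \cite{PS} and is used in \cite{IKM} and \cite{BDIM}, and the argument with distinct exponents extends one from \cite[Section 5]{BDIM}. Cutting a surface according to the size of its curvature, as in Section~\ref{typeD4}, is a discrete form of the damping method of Sogge and Stein \cite{SS}. What we add is that, once the maximal estimate is formulated for pieces of arbitrary shape, the decay estimates of Sections~\ref{typeD} and~\ref{typeD4} can take the place of Sections 6--8 of \cite{BDIM}.

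Apart from interpolation, the analytic results that we quote are the Hardy--Littlewood maximal theorem, one-dimensional stationary phase and van der Corput's lemma. Maximal inequalities are understood for continuous $f$ with compact support, and it suffices to prove them for $f\in C_0^\infty$. Implicit constants may depend on $S$, $p$ and fixed cut-off functions. The neighborhoods that we choose never depend on $p$.

\section{The height, and normal forms of $\phi$ when $h<2$}\label{normal}

The {\it Newton polyhedron} of $\phi$ is the convex hull of the quadrants $\alpha+\RR_+^2$, where $x^\alpha$ runs through the monomials in the Taylor series of $\phi$ at $0$. Its boundary meets the diagonal at a point $(d,d)$, and $h$ is the supremum of $d$ over all smooth local coordinate systems at $0$ (see \cite{Va}).

Let $\ka=(\ka_1,\ka_2)$ be a weight with $\ka_1,\ka_2>0$, and put $|\ka|:=\ka_1+\ka_2$. The {\it $\ka$-degree} of $x^\alpha$ is $\ka\cdot\alpha$. If, in some coordinates, all Taylor monomials of $\phi$ have $\ka$-degree at least $1$, then the Newton polyhedron lies in the half-plane $\ka\cdot\alpha\ge1$, and so
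\begin{equation}\label{height}
1/|\ka|\le h.
\end{equation}
This is all that we need to know about $h$. We call a smooth function a {\it $\ka$-remainder} if all its Taylor monomials have $\ka$-degree greater than $1$. By Taylor's formula, it is then a finite sum of monomials of $\ka$-degree greater than $1$, multiplied by smooth functions.

\begin{prop}\label{forms}
Suppose that $\phi(x)=O(|x|^3)$ and $h<2$. After a linear change of the variables $x$, one of the following holds.

\smallskip
\noindent{\bf Case 1.} $\phi-P$ is a $\ka$-remainder, where $P$ and $\ka$ are taken from this list:
$$
\begin{array}{c|c|c|c}
\text{\rm type}&P&\ka&1/|\ka|\\ \hline
D_4^+&x_2^3+x_1^3&(1/3,1/3)&3/2\\
D_4^-&x_2^3-x_1^2x_2&(1/3,1/3)&3/2\\
E_6&x_2^3\pm x_1^4&(1/4,1/3)&12/7\\
E_7&x_2^3+x_1^3x_2&(2/9,1/3)&9/5\\
E_8&x_2^3+x_1^5&(1/5,1/3)&15/8
\end{array}
$$

\noindent{\bf Case 2 (type $D_{n+1}$, $n\ge4$).} There are a number $\beta\ne0$ and a polynomial $\psi(y_1)=O(y_1^2)$ of degree at most $(n-1)/2$, possibly zero, such that
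\begin{equation}\label{Dform}
\phi^a(y):=\phi(y_1,y_2+\psi(y_1))=y_1y_2^2+\beta y_1^n+R(y),
\end{equation}
where $R(y)=O(|y|^4)$ is a $\ka$-remainder for $\ka=(\frac1n,\frac{n-1}{2n})$. Here $1/|\ka|=2n/(n+1)$.
\end{prop}

\begin{proof}
By \eqref{height} with $\ka=(1/4,1/4)$, the cubic part of $\phi$ is not zero. According to its linear factors, a non-zero real binary cubic is linearly equivalent to $x_2^3+x_1^3$, $x_2^3-x_1^2x_2$, $x_2^3$ or $x_1x_2^2$. The first two give $D_4^\pm$.

Let the cubic part be $x_2^3$. By \eqref{height} with $\ka=(1/6,1/3)$, some monomial with $\alpha_1+\alpha_2\ge4$ and $\alpha_1+2\alpha_2<6$ occurs in $\phi$. The candidates are $x_1^4$, $x_1^3x_2$ and $x_1^5$. Taking the first of these that occurs, and rescaling $x_1$, we obtain $E_6$, $E_7$ or $E_8$, respectively.

Let the cubic part be $x_1x_2^2$. Then \eqref{Dform} holds for $n=3$ with $\psi=0$ and $\beta=0$. Suppose that $n\ge4$ and that \eqref{Dform} holds for $n-1$ with $\beta=0$. The monomials of $R$ are then of the form $y_1^i$ with $i\ge n$, or $y_1^iy_2$ with $i\ge(n+1)/2$, or they are multiples of $y_1^2y_2^2$, $y_1y_2^3$ or $y_2^4$. Hence, for the weight $\ka$ belonging to $n$, the function $\phi^a$ differs by a $\ka$-remainder from
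$$
y_1y_2^2+2c\,y_1^{(n+1)/2}y_2+c'y_1^n,
$$
where $c=0$ if $n$ is even. We complete the square by subtracting $cy_1^{(n-1)/2}$ from $\psi$. This substitution preserves $\ka$-degrees and the cubic part, so \eqref{Dform} now holds for $n$, with $\beta=c'-c^2$. If $\beta=0$ we repeat the step. The process must stop, because \eqref{height} gives $2n/(n+1)\le h<2$ at each stage.
\end{proof}

By \eqref{height} and interpolation with the trivial bound on $L^\infty$, it suffices to prove in each case that $\M$ is bounded for $1/|\ka|<p<2$.

\section{Auxiliary estimates for maximal operators and oscillatory integrals}\label{aux}

\subsection{A maximal estimate in terms of mass and Fourier decay}

For a finite measure $\nu$ on $\RR^3$, of total variation $\|\nu\|$, put
$$
\M_\nu f(z):=\sup_{t>0}\Big|\int f(z-tw)\,d\nu(w)\Big|.
$$

\begin{prop}\label{massdecay}
Let $m>0$, $T\ge1$ and $\ga>1/2$. Suppose that $\nu$ is supported in the ball $|w|\le R_0$ and that
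$$
\|\nu\|\le m,\qquad|\hat\nu(\xi)|\le m(1+|\xi|/T)^{-\ga}.
$$
Then $\|\M_\nu\|_{p\to p}\le C\,mT^{1/p}$ for $1+1/(2\ga)<p<2$, where $C$ depends only on $p$, $\ga$ and $R_0$.
\end{prop}

\begin{proof}
We may take $m=1$. Make a Littlewood--Paley decomposition $\nu=\sum_{k\ge0}\nu^k$ in which $\nu^0$ has frequencies $|\xi|\lesssim T$ and $\nu^k$, $k\ge1$, has frequencies $|\xi|\sim2^kT$. Thus, with $\la:=2^kT$,
$$
\nu^k=\int\varphi_{\la,w}\,d\nu(w),\qquad\varphi_{\la,w}(z):=\la^3\varphi(\la(z-w)),
$$
where $\varphi$ is one of two fixed Schwartz functions.

Fix $|w|\le R_0$, and let $L$ be the linear map which is the identity on a line through $0$ and $w$ and is multiplication by $\la$ on its orthogonal complement. Then $|Lz|\le\la|z-w|+R_0$ and $\det L=\la^2$, so that
$$
|\varphi_{\la,w}(z)|\lesssim\la\cdot(\det L)(1+|Lz|)^{-4}.
$$
Since $L$ commutes with dilations, $\M_{\varphi_{\la,w}}$ is dominated by $C\la$ times the Hardy--Littlewood maximal operator conjugated by $L$. Its weak type $(1,1)$ norm is therefore $O(\la)$. Its norm on $L^\infty$ is $O(1)$. Marcinkiewicz interpolation, followed by Minkowski's inequality in $w$, gives
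\begin{equation}\label{Lq}
\|\M_{\nu^k}\|_{q\to q}\le C_q\la^{1/q},\qquad1<q<\infty.
\end{equation}
This settles the term $k=0$.

Let $k\ge1$. Choose $\zeta\in C_0^\infty$ equal to $1$ for $|w|\le R_0$. Then $\nabla\hat\nu$ is a constant multiple of $\hat\nu*\nabla\hat\zeta$, and since $T\ge1$ it is also $O((1+|\xi|/T)^{-\ga})$. Hence
$$
|\widehat{\nu^k}(\xi)|\lesssim2^{-k\ga},\qquad|\xi\cdot\nabla\widehat{\nu^k}(\xi)|\lesssim\la2^{-k\ga},
$$
and both functions vanish unless $|\xi|\sim\la$. The averages $g(z,t):=\int f(z-tw)\,d\nu^k(w)$ tend to $0$ as $t\to0$, so
$$
\sup_{t>0}|g|^2\le2\Big(\int_0^\infty|g|^2\,\frac{dt}t\Big)^{1/2}\Big(\int_0^\infty|t\pa_tg|^2\,\frac{dt}t\Big)^{1/2}.
$$
Integrating in $z$ and using the Cauchy--Schwarz inequality and Plancherel's theorem, we get
\begin{equation}\label{L2}
\|\M_{\nu^k}\|_{2\to2}\lesssim\la^{1/2}2^{-k\ga}.
\end{equation}
For $1<q<p$ write $1/p=(1-\vartheta)/q+\vartheta/2$. Interpolation between \eqref{Lq} and \eqref{L2} yields $\|\M_{\nu^k}\|_{p\to p}\lesssim T^{1/p}2^{k(1/p-\ga\vartheta)}$. As $q\to1$, the product $\ga\vartheta$ tends to $2\ga(1-1/p)>1/p$. For $q$ close to $1$ we can therefore sum in $k$.
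\end{proof}

For a Borel set $W\subset\Omega$, let $\mathcal N_p(W)$ be the norm on $L^p$ of the operator
$$
f\mapsto\sup_{t>0}\int_W\big|f\big(\cdot-t(x^0+(x,\phi(x)))\big)\big|\,dx.
$$
The set function $\mathcal N_p$ is monotone and countably subadditive, and it vanishes on null sets. Our task is to find a neighborhood $W$ of $0$ with $\mathcal N_p(W)<\infty$ for $1/|\ka|<p<2$.

\begin{cor}\label{piece}
Let $m>0$, $T\ge1$ and $1/2<\ga\le1$. Suppose that $\eta\in C_0^\infty(\Omega)$ satisfies $\eta\ge\mathbf 1_W$ and
\begin{gather}
\|\eta\|_1+T^{-1}\|\nabla\eta\|_1\lesssim m,\label{size}\\
\Big|\int e^{i\la T(\phi(x)+s\cdot x)}\eta(x)\,dx\Big|\lesssim m\la^{-\ga}\qquad\text{for all }\la\ge1,\ s\in\RR^2.\label{decay}
\end{gather}
Then $\mathcal N_p(W)\lesssim mT^{1/p}$ for $1+1/(2\ga)<p<2$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{massdecay} to the image $\nu$ of $\eta\,dx$ on $S$. The bound for $\hat\nu(\xi)$ is trivial if $|\xi|\le2T$. For larger $\xi$ with $|\xi_3|\ge|\xi|/2$ it is \eqref{decay} or its complex conjugate. For the remaining $\xi$ the gradient of $\xi\cdot(x,\phi(x))$ has size $|\xi|$, and one integration by parts gives $|\hat\nu(\xi)|\lesssim mT/|\xi|$, by \eqref{size}.
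\end{proof}

\subsection{Stationary phase in one of two variables}\label{statphase}

We use van der Corput's lemma in the following form \cite[Ch.~VIII, \S1.2]{St93}. If $\Psi$ is real, $j\ge2$ and $|\Psi^{(j)}|\ge\mu>0$ on an interval $I$, then
\begin{equation}\label{vdC}
\Big|\int_Ie^{i\la\Psi}b\Big|\le C_j(\la\mu)^{-1/j}(\|b\|_\infty+\|b'\|_1).
\end{equation}

Subscripts on a phase function will denote partial derivatives. To a real function $F(u_1,u_2)$ with $F_{22}\ne0$ we attach a vector field and a function,
$$
X:=\pa_1-\frac{F_{12}}{F_{22}}\,\pa_2,\qquad H:=F_{11}-\frac{F_{12}^2}{F_{22}}=\frac{\det D^2F}{F_{22}}.
$$
Neither changes when a linear function is added to $F$. Where $F_2(u_1,\cdot)$ has a zero $u_2^c(u_1)$, put $\Psi(u_1):=F(u_1,u_2^c(u_1))$. Since $(u_2^c)'=-F_{12}/F_{22}$, differentiation along the curve $u_2=u_2^c(u_1)$ is given by $X$. Thus, on this curve,
\begin{equation}\label{Psi}
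\Psi'=F_1,\qquad\Psi^{(j+2)}=X^jH\quad(j\ge0).
\end{equation}

\begin{lemma}\label{osc}
Fix a compact rectangle $Q=I\times J$ and a smooth function $a$ supported in its interior. Let $F$ range over a family of smooth real functions for which $F_{12}$, $F_{22}$ and $1/F_{22}$ are bounded in $C^\infty(Q)$. The following statements hold uniformly in $F$ and $\la\ge1$.

{\rm(a)} We have
$$
\int e^{i\la F(u)}a(u)\,du_2=\la^{-1/2}e^{i\la\Psi(u_1)}b(u_1)+O(\la^{-1}),
$$
where $\|b\|_{C^1}\lesssim1$, and $\Psi$ is defined within a fixed positive distance of $\supp b$.

{\rm(b)} Let $N\ge2$, and suppose that for every $F$ there is a number $B\ge1$ such that
\begin{equation}\label{type}
\sum_{j=0}^{N-2}|X^jH|\sim B,\qquad|X^{N-1}H|\lesssim B\qquad\text{on }Q.
\end{equation}
Then, uniformly in $s\in\RR^2$,
$$
\Big|\int e^{i\la(F(u)+s\cdot u)}a(u)\,du\Big|\lesssim\la^{-1/2-1/N}.
$$
\end{lemma}

No bound on $F_{11}$ or on $B$ is required. This will be important in Section~\ref{typeD}.

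\begin{proof}
(a) If $F_2(u_1,\cdot)$ has no zero in the interior of $J$, then $|F_2|\gtrsim1$ on the support of $a(u_1,\cdot)$. In this case we put $b(u_1):=0$ and integrate by parts. Otherwise the zero is unique, and $F(u_1,\cdot)-\Psi(u_1)$ is bounded in $C^\infty(J)$. The formula is then the method of stationary phase \cite[Theorem 7.7.5]{Ho}, with
$$
b(u_1)=\sqrt{2\pi}\,e^{\pm i\pi/4}\big(a|F_{22}|^{-1/2}\big)(u_1,u_2^c(u_1)).
$$
The other assertions hold because $(u_2^c)'$ is bounded and $\supp a$ has positive distance from the boundary of $Q$.

(b) We may absorb $s\cdot u$ into $F$. By \eqref{Psi} and \eqref{type}, $\supp b$ is covered by $O(1)$ disjoint intervals, on each of which $|\Psi^{(j)}|\gtrsim B\ge1$ for some $j$ with $2\le j\le N$. Now use (a) and \eqref{vdC}.
\end{proof}

With $\ga=1/2+1/N$, the lower bound for $p$ in Corollary~\ref{piece} becomes
$$
p_N:=\frac{2N+2}{N+2};\qquad p_2=\frac32,\quad p_3=\frac85,\quad p_4=\frac53,\quad p_5=\frac{12}7.
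$$

\section{Estimation of $\M$ for singularities of type $E$ and $D_4^-$}\label{typeE}

Let $\phi-P$ be a $\ka$-remainder, where either $(P,\ka)$ is from the list in Proposition~\ref{forms}, or $P=x_1x_2^2$ and $\ka=(1/3,1/3)$. Put $\de_ru:=(r^{\ka_1}u_1,r^{\ka_2}u_2)$. As $T\to\infty$,
$$
\phi^T(u):=T\phi(\de_{1/T}u)\longrightarrow P(u)
$$
in $C^\infty$ on compact sets. We call a point $u^0$ {\it good} if it has a neighborhood $V$ such that, for all sufficiently large $T$,
\begin{equation}\label{good}
\mathcal N_p(\de_{1/T}V)\le C_pT^{1/p-|\ka|},\qquad1/|\ka|<p<2.
\end{equation}
These bounds are summable over $T=2^k$. Hence, if all points of a compact set $\Gamma$ are good, there is a $k_0$ such that
\begin{equation}\label{sum}
\mathcal N_p\Big(\bigcup_{k\ge k_0}\de_{2^{-k}}\Gamma\Big)<\infty,\qquad1/|\ka|<p<2.
\end{equation}
For the annulus $\Gamma_0:=\{1\le|u_1|^{1/\ka_1}+|u_2|^{1/\ka_2}\le2\}$ this union is a punctured neighborhood of $0$. In Case 1 of Proposition~\ref{forms} it is therefore enough to show that every $u^0\ne0$ is good.

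\begin{lemma}\label{goodpoint}
Let $N\ge2$ satisfy $p_N\le1/|\ka|$. Suppose that, in some linear coordinates, $P_{22}(u^0)\ne0$ and $X^{N-2}H(u^0)\ne0$, where $X$ and $H$ are formed from $P$. Then $u^0$ is good. In particular, $u^0$ is good if $\det D^2P(u^0)\ne0$.
\end{lemma}

\begin{proof}
On a small rectangle $Q$ about $u^0$ in these coordinates, the functions $F=\phi^T$ with $T$ large satisfy the hypotheses of Lemma~\ref{osc}(b), with $B=1$. Choose $a\ge0$ there with $a=1$ on a neighborhood $V$ of $u^0$. Then $\eta(x):=a(\de_Tx)$ satisfies \eqref{size} and \eqref{decay} with $m=T^{-|\ka|}$ and $\ga=1/2+1/N$, and Corollary~\ref{piece} gives \eqref{good}. For the last statement, rotate the coordinates so that $P_{22}(u^0)\ne0$ and take $N=2$.
\end{proof}

{\bf The case $D_4^-$.} The determinant $\det D^2P=-4u_1^2-12u_2^2$ vanishes only at $0$, so all other points are good.

\medskip
{\bf The cases $E_6$ and $E_8$.} Here $P=u_2^3\pm u_1^n$ with $n=4$ or $5$. Where $u_2\ne0$, we have $X=\pa_1$ and $H=\pm n(n-1)u_1^{n-2}$, and we take $N=n$. Where $u_1\ne0$, we interchange the variables and take $N=3$. Lemma~\ref{goodpoint} applies, since $p_N\le12/7\le1/|\ka|$.

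\medskip
{\bf The case $E_7$.} Here $K:=\det D^2P=9u_1(4u_2^2-u_1^3)$. At a zero $u\ne0$ of $K$ we have $P_{22}=6u_2\ne0$ and $u_1^3\in\{0,4u_2^2\}$, so that
$$
P_{22}^2\,XH=(6u_2\pa_1-3u_1^2\pa_2)K=216\,u_2(u_2^2-2u_1^3)\ne0.
$$
Lemma~\ref{goodpoint} applies with $N=3$, since $8/5<9/5$.

\section{Estimation of $\M$ for singularities of type $D_{n+1}$, $n\ge4$}\label{typeD}

We turn to Case 2 of Proposition~\ref{forms}. Let $2n/(n+1)<p<2$. We have $\phi=x_1x_2^2+O(|x|^4)$, and the Hessian determinant of $u_1u_2^2$ is $-4u_2^2$. Since $p>3/2$, the sector $|x_2|\ge|x_1|$ is handled by Lemma~\ref{goodpoint} and \eqref{sum}, applied with the weight $(1/3,1/3)$ and $\Gamma=\Gamma_0\cap\{|u_2|\ge|u_1|\}$.

In the coordinates $y=(x_1,x_2-\psi(x_1))$, the rest of a small neighborhood of $0$ lies in the sector $|y_2|\le2|y_1|$. Let $r_1$ run through the small dyadic numbers, and let $r_2$ run through the numbers $2^kr_1^{(n-1)/2}\le4r_1$ with $k=0,1,\dots$. We cover this sector by the sets
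$$
W_{r_1,r_2}:=\{x:\ r_1/2\le|y_1|\le r_1,\ r_2/2\le|y_2|\le r_2\},
$$
where the lower bound for $|y_2|$ is omitted if $k=0$.

\begin{lemma}\label{Dpiece}
Put $m:=r_1r_2$ and $T:=(r_1r_2^2)^{-1}$. If $r_1$ is sufficiently small, then $\mathcal N_p(W_{r_1,r_2})\lesssim mT^{1/p}$.
\end{lemma}

This proves Theorem~\ref{main} in the present case. Indeed, since $p<2$, the sum in $r_2$ is controlled by the term $k=0$, and so
$$
\sum_{r_1,r_2}r_1^{1-1/p}r_2^{1-2/p}\lesssim\sum_{r_1}r_1^{(n+1)/2-n/p}<\infty.
$$

\begin{proof}
Write $y=(r_1u_1,r_2u_2)$. In the variables $u$, the set $W_{r_1,r_2}$ consists of two or four fixed rectangles, which we treat separately. Choose $a\ge0$ equal to $1$ on one of them and supported in the interior of a slightly larger rectangle $Q$. On $Q$ we have $|u_1|\sim1$, and also $|u_2|\sim1$ if $k\ge1$. The function $\eta(x):=a(u)$ satisfies \eqref{size}, because $dx=m\,du$ and $|\nabla\eta|\lesssim r_1^{-1}+r_2^{-1}\lesssim T$.

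It remains to verify \eqref{decay}. Up to a linear function of $u$, the phase $T(\phi(x)+s\cdot x)$ equals
$$
F(u):=T\phi^a(r_1u_1,r_2u_2)+Ts_2\psi(r_1u_1).
$$
We write $o(1)$ for functions that tend to $0$ in $C^\infty(Q)$ as $r_1\to0$, uniformly in $r_2$ and $s$. Under our rescaling, a monomial $y^\alpha$ of the remainder $R$ in \eqref{Dform} acquires the factor $r_1^{\alpha_1-1}r_2^{\alpha_2-2}$. This is largest at one of the ends of the range $r_1^{(n-1)/2}\le r_2\le4r_1$, and so it is $O\big(r_1^{n(\ka\cdot\alpha-1)}+r_1^{\alpha_1+\alpha_2-3}\big)$. Both exponents are positive. Consequently
\begin{equation}\label{Dphase}
F(u)=u_1u_2^2+\tau u_1^n+\omega g(u_1)+o(1),\qquad g(u_1)=u_1^\ell+o(1).
\end{equation}
Here $\tau=4^{-k}\beta$, the integer $\ell$ is the order of vanishing of $\psi$, so that $2\le\ell<n$, and $\omega$ is a real number which may be arbitrarily large. If $\psi=0$, we put $\omega:=0$ and omit all terms involving $\ell$.

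The term $\omega g$ affects neither $F_{12}=2u_2+o(1)$ nor $F_{22}=2u_1+o(1)$. We are therefore in the setting of Lemma~\ref{osc}. With $B:=1+|\omega|$, we obtain from \eqref{Dphase}
$$
Y:=u_1X=u_1\pa_1-(u_2+o(1))\pa_2,\qquad H=q_1+q_2+q_3+B\cdot o(1),
$$
where
$$
q_1:=-2u_2^2/u_1,\qquad q_2:=n(n-1)\tau u_1^{n-2},\qquad q_3:=\ell(\ell-1)\omega u_1^{\ell-2}.
$$
Since $|q_1|\sim1$ if $k\ge1$ and $|q_2|\sim1$ if $k=0$, we have $|q_1|+|q_2|+|q_3|\sim B$ on $Q$. The $q_i$ are eigenfunctions of $u_1\pa_1-u_2\pa_2$, so that
$$
Y^jH=(-3)^jq_1+(n-2)^jq_2+(\ell-2)^jq_3+B\cdot o(1),\qquad j=1,2,3.
$$
The three eigenvalues are distinct. Inverting a Vandermonde matrix, we find that $|H|+|YH|+|Y^2H|\sim B$ for small $r_1$; also $|Y^3H|\lesssim B$. As $|u_1|\sim1$, $Y=u_1X$ and $Xu_1=1$, the same holds with $X$ in place of $Y$. This is \eqref{type} with $N=4$. If $\psi=0$, only $q_1$ and $q_2$ are present, and the same argument gives \eqref{type} with $N=3$.

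Lemma~\ref{osc}(b) now yields \eqref{decay} with $\ga=1/2+1/N$. If $\psi=0$, then $p_3=8/5\le2n/(n+1)$. If $\psi\ne0$, then $2\le\deg\psi\le(n-1)/2$, so $n\ge5$ and $p_4=5/3\le2n/(n+1)$. In both cases $p>p_N$, and Corollary~\ref{piece} applies.
\end{proof}

\section{Estimation of $\M$ for a singularity of type $D_4^+$}\label{typeD4}

Finally, let $P=u_1^3+u_2^3$ and $\ka=(1/3,1/3)$. We must show that every $u^0\ne0$ is good. Since $\det D^2P=36u_1u_2$, Lemma~\ref{goodpoint} and symmetry allow us to assume that $u^0=(0,u_2^0)$ with $u_2^0\ne0$. To reach all $p>3/2$ we need pieces with $\ga=1$. We obtain them by cutting a neighborhood of $u^0$ into strips on which the curvature has constant size.

Let $J$ be a compact interval with center $u_2^0$ and $0\notin J$, and put $Q:=[-1,1]\times J$. Let $F:=\phi^T$ with $T$ large. On $[-2,2]\times J$ the function $K:=\det D^2F$ tends to $36u_1u_2$ in $C^\infty$. By the implicit function theorem, it vanishes on a curve $u_1=\theta(u_2)$, where $\theta\to0$ in $C^\infty(J)$ as $T\to\infty$. We straighten this curve by writing
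$$
u=(v_1+\theta(v_2),v_2),\qquad v\in Q.
$$
Then $du=dv$ and $|K(u)|\sim|v_1|$. Fix a smooth $a\ge0$, supported in the interior of $Q$ and equal to $1$ near $u^0$. Fix also a smooth $\chi\ge0$ on $\RR$, supported where $1/4\le|t|\le2$ and equal to $1$ where $1/2\le|t|\le1$.

\begin{lemma}\label{fold}
Let $G(v):=F(u)+s\cdot u$. Then
$$
\Big|\int e^{i\la G(v)}a(v)\chi(v_1/\ve)\,dv\Big|\lesssim\la^{-1}\ve^{-1/2},
$$
uniformly for $s\in\RR^2$, $0<\ve\le1$, $\la\ge1/\ve$ and large $T$.
\end{lemma}

\begin{proof}
We have $G_1=F_1+s_1$ and $G_{11}=F_{11}$. If $|s_1|$ exceeds a suitable constant, one integration by parts in $v_1$ gives the bound $O(\la^{-1})$, because the amplitude has variation $O(1)$ in $v_1$.

Assume then that $|s_1|\lesssim1$. In this case $G(v)-s\cdot v$ tends to $P(v)$ in $C^\infty(Q)$, uniformly in $s$, so Lemma~\ref{osc}(a) applies to $G$. With the corresponding $\Psi$ and $b$, it remains to show that
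\begin{equation}\label{onedim}
\Big|\int e^{i\la\Psi(v_1)}b(v_1)\chi(v_1/\ve)\,dv_1\Big|\lesssim(\la\ve)^{-1/2}.
\end{equation}
By the chain rule,
$$
G_{12}=F_{11}\theta'+F_{12},\qquad G_{22}=F_{11}(\theta')^2+2F_{12}\theta'+F_{22}+G_1\theta'',
$$
and hence $\det D^2G=K+F_{11}\theta''G_1$. By \eqref{Psi}, this says that
$$
G_{22}\Psi''-F_{11}\theta''\Psi'=K
$$
on the curve $v_2=v_2^c(v_1)$. Therefore $|\Psi'|+|\Psi''|\gtrsim\ve$ on the support of the integrand in \eqref{onedim}. Moreover, $\Psi''$ and $\Psi'''$ are bounded, again by \eqref{Psi}. We can thus cover this support by $O(1)$ disjoint intervals of length $\sim\ve$, on each of which either $|\Psi''|\gtrsim\ve$ or $|\Psi'|\gtrsim\ve$ throughout. An interval of the first kind contributes $O((\la\ve)^{-1/2})$, by \eqref{vdC}. On an interval of the second kind we have $\int|\Psi''|/|\Psi'|^2\lesssim1/\ve$, so one integration by parts gives $O((\la\ve)^{-1})$. Since $\la\ve\ge1$, this proves \eqref{onedim}.
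\end{proof}

Choose a neighborhood $V$ of $u^0$ such that $a(v)=1$ whenever $u\in V$ and $T$ is large. For dyadic $\ve\le1$, let $W_\ve$ be the set of points $x=\de_{1/T}u$ with $u\in V$ and $\ve/2\le|v_1|\le\ve$. These sets cover $\de_{1/T}V$ up to a null set. We apply Corollary~\ref{piece} to $\eta(x):=a(v)\chi(v_1/\ve)$, with
$$
\ga=1,\qquad m=T^{-2/3}\ve,\qquad\text{and}\quad T\ve^{-3/2}\ \text{ in place of }T.
$$
Condition \eqref{size} holds because $|\nabla\eta|\lesssim T^{1/3}\ve^{-1}$. By Lemma~\ref{fold}, the integral in \eqref{decay} is bounded by a constant times $T^{-2/3}(\la\ve^{-3/2})^{-1}\ve^{-1/2}=m\la^{-1}$. Consequently, for $3/2<p<2$,
$$
\mathcal N_p(\de_{1/T}V)\le\sum_\ve\mathcal N_p(W_\ve)\lesssim T^{1/p-2/3}\sum_\ve\ve^{1-3/(2p)}\lesssim T^{1/p-2/3}.
$$
Thus $u^0$ is good. All cases of Proposition~\ref{forms} have now been treated, and Theorem~\ref{main} is proved. \qed

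\end{document}
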